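# A Short Proof of the Linear Equilibrium for Estimation with a Strategic Sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a receiver that estimates a Gaussian state from honest side information and from the message of a sensor with a private bias. Farokhi, Teixeira, and Langbort showed that this game has a linear equilibrium whose coefficients solve a nonconvex quadratic program. We prove their theorem, for all dimensions and all randomized sensor policies, by orthonormalizing the receiver's estimate and expanding two squares. The proof needs no partitioned-matrix inversion, semidefinite programming, or diagonalization. When the message has at least as many entries as the state, the same argument covers a receiver that answers every policy with the conditional mean. We show that this extension fails for shorter messages.

## I. Introduction

Data often come from parties with a stake in the conclusions. A driver who reports travel times may want traffic sent elsewhere, and a compromised sensor may want an operator to track a false trajectory. A receiver that knows the reporting policy can correct for such motives, and the sensor chooses its policy with that correction in mind.

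Farokhi, Teixeira, and Langbort [1] model this situation as a leader–follower game with Gaussian variables and quadratic costs. Their main theorem [1, Theorem II.2] gives an equilibrium in which the sensor's policy is linear. Their results on dynamic estimation, herding, and sequential communication are derived from it.

In this paper, we give a short proof of that theorem. Whatever the sensor transmits, it moves the receiver's estimate away from the estimate based on side information alone. We take an orthonormal basis for this displacement and record its correlations with the state and the bias. These correlations form a feasible point of the quadratic program in [1], and the objective at that point is the sensor's cost up to a constant. Conversely, a linear policy produces every feasible point. The program itself never has to be solved.

The game is a variant of cheap talk [2] in which the sender commits to a policy, as in Bayesian persuasion [3]. Tamura [4] proved that linear policies are optimal for Gaussian states and quadratic preferences. He bounds the covariance of the posterior mean and solves the resulting semidefinite program by diagonalization. This spectral method is extended or restated in [5]–[8]. Akyol, Langbort, and Başar [9] treat the scalar game by maximal correlation. Another approach matches the second moments of an arbitrary outcome with a Gaussian signal; see Bergemann and Morris [10], Miyashita and Ui [11, Lemma 2], and Sayin and Başar [12].

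We retain the outline of [1], which is to bound the cost and then attain the bound. The idea of examining the receiver's action in place of the message comes from [3], [10], [11], and innovations are a standard tool [13]. Our contribution is a choice of basis that removes the remaining work:

1. The proof in [1] normalizes the message, inverts two partitioned covariance matrices, and takes a Schur complement. Here, the objective and the constraint each come from expanding one square.
2. The spectral method establishes optimality by computing the optimum. Here, no eigenvector or matrix square root enters the proof.
3. The basis is automatically orthogonal to the side information and, for the receiver of [1], no longer than the message. These two features of the model therefore need no separate reduction.

Section II contains the theorem and its complete proof. Section III examines the limits of the statement and is not needed for the proof. Section IV concludes.

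### A. Notation

For random vectors $u$ and $w$, we write $V_{uw}=\mathbb E\{uw^\top\}$, and we call them orthogonal if $V_{uw}=0$. The span of a random vector is the linear span of its entries in $L^2$, and projections act entry by entry. For symmetric matrices, $A\le B$ means that $B-A$ is positive semidefinite. Statement numbers in [1] refer to its arXiv version.

## II. Single Sensor with Side Information

### A. Static Estimation

The state is $x\in\mathbb R^{n_x}$, the sensor's private bias is $\theta\in\mathbb R^{n_x}$, and the side information is $y\in\mathbb R^{n_y}$. The sensor observes $s=[x^\top\ \theta^\top\ y^\top]^\top$ and sends $z\in\mathbb R^{n_z}$. Its policy $\gamma$ is an arbitrary conditional distribution of $z$ given $s$. A strategy $\hat x$ of the receiver assigns to each policy $\gamma$ a measurable estimator $[\hat x(\gamma)](y,z)$.

**Definition II.1 (Equilibrium [1]).** A pair $(\hat x^*,\gamma^*)$ is an equilibrium if both of the following hold.

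- When $z$ is drawn from $\gamma^*$, the estimator $\hat x^*(\gamma^*)$ minimizes $\mathbb E\|x-\upsilon(y,z)\|^2$ over all measurable $\upsilon$.
- The policy $\gamma^*$ minimizes $\mathbb E\|x+\theta-[\hat x^*(\gamma)](y,z)\|^2$ over all $\gamma$, where $z$ is drawn from $\gamma$.

**Assumption II.1.** The vector $s$ is Gaussian with zero mean, and $V_{ss}$ is positive definite.

The *least mean square (LMS) receiver* of [1] uses

$$
[\hat x^*(\gamma)](y,z)=\begin{bmatrix}V_{xy}&V_{xz}\end{bmatrix}
\begin{bmatrix}V_{yy}&V_{yz}\\V_{zy}&V_{zz}\end{bmatrix}^{-1}
\begin{bmatrix}y\\z\end{bmatrix},\tag{1}
$$

which is the orthogonal projection of $x$ onto the span of $(y,z)$. Where the formula is undefined, we use the pseudoinverse for a singular matrix and treat a message without finite second moments as $z=0$. The *Bayesian receiver* uses $\mathbb E\{x\mid y,z\}$, which is the orthogonal projection of $x$ onto the square-integrable functions of $(y,z)$.

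Define

$$
\Xi=\begin{bmatrix}I&0&-V_{xy}V_{yy}^{-1}\\0&I&-V_{\theta y}V_{yy}^{-1}\end{bmatrix},\qquad
M=\begin{bmatrix}-I&-I\\-I&0\end{bmatrix}.
$$

The vector $r=\Xi s$ is the residual of $(x,\theta)$ after regression on $y$, so $V_{ry}=0$. Its covariance $\Sigma=V_{rr}$, which is the conditional covariance of $(x,\theta)$ given $y$, is positive definite because $\Xi$ has full row rank. As in [1], let

$$
W=\Xi^\top M\,\Xi,\qquad Q=\Xi^\top\Sigma^{-1}\Xi .
$$

**Theorem II.2.** *The program*

$$
\min_{\xi\in\mathbb R^{(2n_x+n_y)\times n_z}}\operatorname{trace}(\xi^\top W\xi)\quad\text{s.t.}\quad \xi^\top Q\xi\le I\tag{2}
$$

*has a solution. For any solution $\xi$, let $\gamma^*$ be the policy*

$$
z=\alpha_1^\top x+\alpha_2^\top\theta+\alpha_3^\top y+v,\qquad
\begin{bmatrix}\alpha_1\\\alpha_2\\\alpha_3\end{bmatrix}=V_{ss}^{-1}\xi,\tag{3}
$$

*where $v\sim\mathcal N(0,I-\xi^\top Q\xi)$ is independent of $s$. Then $V_{sz}=\xi$, and the following hold.*

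*(a) For every $\kappa\ne0$, the LMS receiver and $\kappa\gamma^*$ form an equilibrium. The receiver's error variance is the same for all $\kappa$.*

*(b) If $n_z\ge n_x$, the same is true with the Bayesian receiver.*

Part (a) is the theorem of [1]. Part (b) is the version in which the receiver responds optimally to every policy, as in [4].

*Proof.* Because $\Xi$ has full row rank, the substitution $\eta=\Xi\xi$ turns (2) into

$$
p^*=\min_{\eta\in\mathbb R^{2n_x\times n_z}}\operatorname{trace}(\eta^\top M\eta)\quad\text{s.t.}\quad\eta^\top\Sigma^{-1}\eta\le I.\tag{4}
$$

The feasible set of (4) is nonempty and compact, so a solution exists. Let $x_0=V_{xy}V_{yy}^{-1}y$ and $c=\mathbb E\|x+\theta-x_0\|^2$.

*Step 1: Two squares.* Let $e$ be any random vector with $V_{ee}=I$ and $V_{ye}=0$. Put $a=V_{xe}$ and $b=V_{\theta e}$, so that $\eta=V_{re}=[a^\top\ b^\top]^\top$. The sensor's cost for the estimate $x_0+ae$ is

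$$
\begin{aligned}
\mathbb E\|x+\theta-x_0-ae\|^2&=c-2\operatorname{trace}\big((a+b)^\top a\big)+\operatorname{trace}(a^\top a)\\
&=c+\operatorname{trace}(\eta^\top M\eta).
\end{aligned}\tag{5}
$$

Moreover, $w=e-\eta^\top\Sigma^{-1}r$ satisfies

$$
0\le V_{ww}=I-\eta^\top\Sigma^{-1}\eta.\tag{6}
$$

*Step 2: No policy costs less than $c+p^*$.* Fix any policy. Either receiver's estimate $\hat x$ is the projection of $x$ onto a subspace $H$ that contains the entries of $y$. Let $e$ list an orthonormal basis of the span of $\hat x-x_0$.

The entries of $e$ lie in $H$. They are orthogonal to $y$, because both $x-x_0$ and $x-\hat x$ are. Hence $e$ is orthogonal to both $x_0$ and $x-\hat x$, and expanding $\hat x-x_0$ in this basis gives

$$
\hat x=x_0+V_{xe}e .
$$

The vector $e$ has at most $n_z$ entries. In case (a), this is because the part of $H$ orthogonal to $y$ has dimension at most $n_z$. In case (b), it is because $\hat x-x_0$ has only $n_x\le n_z$ entries. By (6), the matrix $V_{re}$, padded with zero columns if necessary, is feasible in (4). By (5), the cost is at least $c+p^*$.

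*Step 3: The policy $\gamma^*$ costs $c+p^*$.* Let $\eta=\Xi\xi$. From (3), $V_{sz}=\xi$, and so $V_{rz}=\eta$. Since $z-v$ is linear in the orthogonal vectors $r$ and $y$, there is a matrix $K$ such that

$$
z=Ky+e,\qquad e=\eta^\top\Sigma^{-1}r+v.\tag{7}
$$

Then $V_{ye}=0$, $V_{re}=\eta$, and $V_{ee}=\xi^\top Q\xi+V_{vv}=I$. The vectors $(y,z)$ and $(y,e)$ have the same span, so the LMS estimate is $x_0+V_{xe}e$. By (5), the cost is $c+p^*$.

Since $(x,y,z)$ is jointly Gaussian with zero mean, this estimate equals $\mathbb E\{x\mid y,z\}$. The two receivers therefore agree at $\gamma^*$ and respond optimally to it. Together with Step 2, this gives the equilibria for $\kappa=1$. Replacing $z$ by $\kappa z$ changes neither estimate, and so changes neither player's cost. ∎

**Remark II.1.** The basis in Step 2 is taken from the estimate. A basis taken from the message would suffice for (a), but it would miss the nonlinear functions of $z$ that a Bayesian receiver uses. The estimate spans at most $n_x$ dimensions, however it is computed.

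The proof also recovers the observation in [1, Corollary II.4] that the sensor need not see $y$.

**Corollary II.3.** *Let $\eta$ solve (4), and let $v\sim\mathcal N(0,I-\eta^\top\Sigma^{-1}\eta)$ be independent of $s$. Then (a) and (b) also hold for the policy $z=\eta^\top\Sigma^{-1}[x^\top\ \theta^\top]^\top+v$.*

*Proof.* This message differs from $e$ in (7) by a linear function of $y$, so it leads to the same estimate. ∎

## III. Limits of the Statement

We now ask whether different solutions of (2) give the same error variance, and whether the hypothesis in (b) is needed. Both questions depend on the optimal value, which we compute by the methods of Tamura [4] and Fan [14].

Let $\lambda_1\le\dots\le\lambda_{2n_x}$ be the eigenvalues of $\Sigma^{1/2}M\Sigma^{1/2}$, with orthonormal eigenvectors $u_i$. The matrix $M$ has eigenvalues $(-1\pm\sqrt5)/2$, each with multiplicity $n_x$. Congruent symmetric matrices have the same numbers of positive and of negative eigenvalues (Sylvester's law of inertia [15]). Therefore $\lambda_{n_x}<0<\lambda_{n_x+1}$.

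**Proposition III.1.** *Let $k=\min\{n_x,n_z\}$. Then $p^*=\lambda_1+\dots+\lambda_k$, and $\eta=\Sigma^{1/2}[u_1\ \cdots\ u_k\ \,0]$ solves (4). If $\lambda_k<\lambda_{k+1}$, and in particular if $n_z\ge n_x$, all solutions of (2) give the same error variance at the receiver.*

*Proof.* See Appendix A. ∎

The eigenvalue gap cannot be omitted. In general, the equal-variance assertion of [1] must therefore be read as in Theorem II.2, for the rescalings of one policy.

**Example 1.** Let $n_x=2$ and $n_z=1$. Let $x_1,x_2,\theta_1,\theta_2,y$ be independent with variances $1,\tfrac12,2,6,1$. The characteristic polynomial of $\Sigma^{1/2}M\Sigma^{1/2}$ is $(\lambda^2+\lambda-2)(\lambda^2+\lambda/2-3)$, so $\lambda_1=\lambda_2=-2$. By (5), the messages

$$
\frac{2x_1+\theta_1}{\sqrt6}\qquad\text{and}\qquad\frac{4x_2+\theta_2}{\sqrt{14}}
$$

both cost $c-2$, so both are optimal against the LMS receiver. The receiver's error variances are $5/6$ and $17/14$, respectively.

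**Proposition III.2.** *If $n_z<n_x$, no policy $\gamma^*$ of Theorem II.2 is optimal against the Bayesian receiver.*

*Proof.* See Appendix B. ∎

**Remark III.1.** The result on synchronous independent sensors [1, Theorem III.3] is a separate statement, and it does not hold as written when the sensors' gains are unrestricted. Take a scalar state, unit variances, and $N\ge2$ sensors. The receiver there conditions on the average message. Under the proposed policies, this average is $g+w$, where $g=\beta_1x+\beta_2\theta_i$ with $\beta_1\beta_2>0$, and $w$ is a nondegenerate Gaussian variable independent of $(x,\theta_i)$. Sensor $i$ can change $g$ to $tg$ by adding $N(t-1)g$ to its message. By (5), its cost becomes

$$
2-\frac{t^2(\beta_1^2+2\beta_1\beta_2)}{t^2(\beta_1^2+\beta_2^2)+V_{ww}},
$$

which is strictly decreasing for $t>0$. Every $t>1$ is thus a profitable deviation.

## IV. Conclusions and Future Work

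The linear equilibrium of [1] follows from the orthogonality principle, applied to an orthonormal basis of the change that the message causes in the estimate. The argument covers the LMS receiver for every message length. It covers the Bayesian receiver when $n_z\ge n_x$, which is exactly the range in which the conclusion holds for that receiver. It would be useful to find an equally short argument for noisy channels, or for several sensors with bounded gains.

## Appendix A: Proof of Proposition III.1

For a feasible $\eta$, put $F=\Sigma^{-1/2}\eta$ and $G=FF^\top$. Since $F^\top F\le I$, we have $0\le G\le I$ and $\operatorname{trace}G\le n_z$. The numbers $g_i=u_i^\top Gu_i$ therefore lie in $[0,1]$ and sum to at most $n_z$. The objective in (4) equals $\sum_i\lambda_ig_i$.

If $k=n_x$, set $\mu=0$. Otherwise $k=n_z$, and we set $\mu=(\lambda_k+\lambda_{k+1})/2<0$. In both cases, every term on the right of

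$$
\sum_i\lambda_ig_i-\sum_{i\le k}\lambda_i
=\sum_{i\le k}(\mu-\lambda_i)(1-g_i)+\sum_{i>k}(\lambda_i-\mu)g_i+\mu\Big(\sum_ig_i-k\Big)
$$

is nonnegative. All of them vanish for the feasible choice $F=[u_1\ \cdots\ u_k\ \,0]$. This proves the first assertion.

If $\lambda_k<\lambda_{k+1}$, then $\lambda_k<\mu<\lambda_{k+1}$. Every minimizer thus has $g_i=1$ for $i\le k$ and $g_i=0$ for $i>k$. Together with $0\le G\le I$, this forces $G=\sum_{i\le k}u_iu_i^\top$, so all minimizers have the same $\eta\eta^\top=\Sigma^{1/2}G\Sigma^{1/2}$.

By Step 3, the receiver's error variance is $\mathbb E\|x-x_0\|^2-\operatorname{trace}(V_{xe}V_{ex})$. Since $V_{xe}V_{ex}$ is the upper-left block of $\eta\eta^\top$, the variance is the same for all minimizers. ∎

## Appendix B: Proof of Proposition III.2

Let $z^\circ$ be an equilibrium message from Theorem II.2 for message length $n_x$. Any two uncountable standard Borel spaces are Borel isomorphic [16, Theorem 15.6]. Hence there is a Borel bijection $\varphi:\mathbb R^{n_x}\to\mathbb R$ with Borel inverse.

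The message $(\varphi(z^\circ),0,\dots,0)\in\mathbb R^{n_z}$ generates the same $\sigma$-algebra as $z^\circ$. By Step 3 and Proposition III.1, its cost against the Bayesian receiver is $c+\lambda_1+\dots+\lambda_{n_x}$. The cost of $\gamma^*$ is $c+\lambda_1+\dots+\lambda_{n_z}$, which is strictly larger because $\lambda_{n_z+1},\dots,\lambda_{n_x}$ are negative. ∎
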